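\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\title{Loop-Free Rerouting of Flows in Rounds:\\ Tight Bounds and Inapproximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To move a flow from its current path to a new one, a controller replaces forwarding rules in rounds. The replacements of one round take effect in an arbitrary order, and the flow must reach its destination throughout. It has been known since 2015 that $O(\log n)$ rounds suffice on $n$ vertices. It has remained open whether a constant number suffices, and whether short schedules are hard to compute. We answer both questions. Some flows need $\Omega(\log n)$ rounds, and it is NP-hard to distinguish flows that need at most six rounds from flows that need $\Omega(\log n)$. The worst-case number of rounds and, unless $\mathrm P=\mathrm{NP}$, the best polynomial-time approximation ratio are therefore both $\Theta(\log n)$. If loops are also forbidden away from the current path, then $n$ rounds suffice, and we show that it is NP-hard to distinguish six rounds from $n^{1-\varepsilon}$. The logarithmic bound comes from viewing the flow as a curve on a torus, whose class can move only two steps per round in the Farey graph.
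\end{abstract}

\section{Introduction}

In a reconfiguration problem, one solution has to be turned into another by small steps, each of which preserves feasibility~\cite{Heuvel}. One asks whether this is possible, how many steps it takes, and whether a short transformation can be found efficiently.

These questions arise whenever the route of a flow in a computer network is changed. Each router on the route has to replace its old forwarding rule by a new one. The controller cannot predict when a replacement takes effect, so it works in \emph{rounds}: it sends a batch of updates, waits until all are acknowledged, and then sends the next batch. Every order of the updates within a batch has to be safe. The number of rounds is the standard measure of the duration of an update~\cite{Survey}. Figure~\ref{fig:example} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,v/.style={circle,draw,inner sep=0pt,minimum size=6mm}]
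\foreach \i/\l in {0/s,1/1,2/2,3/3,4/4,5/t} \node[v] (n\i) at (1.7*\i,0) {$\l$};
\foreach \i/\j in {0/1,1/2,2/3,3/4,4/5} \draw[->,thick] (n\i)--(n\j);
\foreach \i/\j in {0/3,3/1,1/4,4/2,2/5} \draw[->,thick,dashed] (n\i) to[bend left=38] (n\j);
\end{tikzpicture}
\caption{\emph{Example:} The old path is solid and the new path is dashed. Updating vertex $3$ first traps the flow in the loop $1,2,3$. The two rounds $\{s,1,2\}$ and $\{3,4\}$ are safe. This is the instance $H_5$ of Section~\ref{sec:log}.}
\label{fig:example}
\end{figure}

Amiri, Dudycz, Schmid and Wiederrecht~\cite{ADSW} studied whether several unsplittable flows can be rerouted at all in a capacitated network. Their consistency rule asks that every flow has a path from its source to its terminal at all times, and that no capacity is exceeded. For a single flow, or when capacities are ample, a schedule always exists, and the question becomes how short it can be. In this case the rule is known as \emph{relaxed loop freedom}. The stricter requirement that there is no loop anywhere, even among routers that currently carry no traffic, is known as \emph{strong loop freedom}.

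Ludwig, Marcinkowski and Schmid~\cite{LMS} showed that strong loop freedom can require $\Omega(n)$ rounds, while their algorithm \textsc{Peacock} achieves relaxed loop freedom in $O(\log n)$ rounds. Two questions about the relaxed version have been open since then~\cite{LMS,FLMS,Survey}. Are logarithmically many rounds ever needed, or is a constant enough? Is it NP-hard to minimize the number of rounds? For the strong version, no approximation ratio better than the trivial $O(n)$ is known. The best hardness factor we are aware of is $3/2$, due to Foerster~\cite{Foerster}, and it concerns the more general problem of updating routing trees.

\medskip
\noindent\textbf{Contributions.}
We determine the worst-case length of a shortest schedule under relaxed loop freedom, and the approximability of this length under both notions.
\begin{enumerate}
\item For every $n\ge4$ there is a flow on $n$ vertices that needs at least $0.36\log n$ rounds (Theorem~\ref{thm:log}). The worst case is therefore $\Theta(\log n)$.
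\item It is NP-hard to distinguish flows that can be rerouted in six rounds from flows that need $\frac13\log n$ rounds (Theorem~\ref{thm:relaxed}). Unless $\mathrm P=\mathrm{NP}$, the $O(\log n)$ approximation ratio of \textsc{Peacock} is optimal up to a constant factor.
\item Under strong loop freedom, it is NP-hard to distinguish six rounds from $n^{1-\varepsilon}$ rounds, for every $\varepsilon>0$ (Theorem~\ref{thm:strong}). Updating one vertex per round is thus nearly the best guarantee available in polynomial time.
\item Under both notions, one can decide in linear time whether three rounds suffice (Theorem~\ref{thm:three}). Unless $\mathrm P=\mathrm{NP}$, this contradicts an NP-completeness statement in~\cite{LMS,FLMS}, on which none of our proofs relies.
\end{enumerate}
All lower bounds use a single flow. They apply to any number of flows, and no amount of spare capacity avoids them.

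\medskip
\noindent\textbf{Technical Novelty.}
A lower bound has to cope with schedules that bypass almost all vertices and then update them at once. Counting updated vertices therefore does not measure progress, and we use a topological measure. Our instance is a grid on a torus, the old path being its horizontal curve and the new path its vertical curve. Every intermediate path has a class in $\Z^2$. The paths before and after a round form a DAG, so they decompose into \emph{blocks} in the sense of~\cite{ADSW}. Exchanging one block moves the class by at most one step in the Farey graph. It follows that a whole round, however many blocks it exchanges, moves the class by at most two steps. Fibonacci numbers place the old and the new class logarithmically far apart. The proof we give is elementary and assumes no topology.

This argument uses only one property of a vertex: two disjoint paths cannot cross in it. It remains valid when every vertex is replaced by an arbitrary gadget with that property, and the same is true of the linear lower bound for strong loop freedom. We then encode an instance of the directed two disjoint paths problem as a gadget. If the disjoint paths do not exist, both lower bounds survive. If they do exist, the old and the new route can pass through each other in all gadgets simultaneously, and six rounds suffice regardless of how the gadgets are connected.

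\section{Model and Definitions}

We use the terminology of~\cite{ADSW}, with rounds as in~\cite{LMS,ADPSW}. Paths and cycles are directed and simple, $[r]=\{1,\dots,r\}$, and $\log$ has base $2$.

A \textbf{flow pair} $P=(F^o,F^u)$ consists of an \emph{old} and a \emph{new} path from $s$ to $t$. As in~\cite{LMS}, both paths have the same vertex set $V$, and $n=|V|$. This restriction only strengthens our lower bounds. The upper bounds of $O(\log n)$ and $n$ rounds extend to arbitrary pairs with two more rounds, by updating the vertices that lie only on $F^u$ first and those that lie only on $F^o$ last.

Every vertex $v\ne t$ has one outgoing \emph{old edge} and one outgoing \emph{new edge}. For $U\subseteq V\setminus\{t\}$, the graph $G(U)$ consists of the new edges of the vertices in $U$ and the old edges of all other vertices. If the walk from $s$ in $G(U)$ reaches $t$, then it is a path, called the \textbf{transient flow} of $U$.

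\begin{definition}[Schedules]
An $r$-round \textbf{schedule} is a map $\sigma\colon V\setminus\{t\}\to[r]$. Let $U_i=\{v\mid\sigma(v)\le i\}$. The schedule is \textbf{valid} if, for every $i\in[r]$, every set $U$ with $U_{i-1}\subseteq U\subseteq U_i$ has a transient flow. It is \textbf{strongly valid} if $G(U)$ is acyclic for all these sets. We write $r(P)$ and $r^*(P)$ for the least number of rounds of a valid and of a strongly valid schedule.
\end{definition}

Updating one vertex per round, backwards along $F^u$, shows that $r(P)\le r^*(P)<n$. A valid schedule with $O(\log n)$ rounds can be computed in polynomial time~\cite{LMS,FLMS}. This bound also holds for any number of flows once capacities are doubled, because the load of an edge never exceeds its old load plus its new load~\cite{HPPS}.

The \textbf{round graph} $G_i$ contains the old edge of every vertex with $\sigma(v)\ge i$ and the new edge of every vertex with $\sigma(v)\le i$. The following criterion is standard.

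\begin{lemma}\label{lem:round}
A schedule is strongly valid if and only if every $G_i$ is acyclic. It is valid if and only if no $G_i$ has a cycle reachable from $s$.
\end{lemma}
\begin{proof}
Every $G(U)$ with $U_{i-1}\subseteq U\subseteq U_i$ is a subgraph of $G_i$, and a walk in $G(U)$ can stop only at $t$. This gives sufficiency. Conversely, take a cycle of $G_i$, together with a shortest path from $s$ to it if there is one. This subgraph has at most one outgoing edge at each vertex, so it is contained in one of the graphs $G(U)$.
\end{proof}

\begin{definition}[Gadgets and Crossings]
A \textbf{gadget} $X$ consists of an old path $X^o$ and a new path $X^u$ on the same set of $|X|$ vertices. The first and last vertices of $X^o$ are the \emph{old entry} and the \emph{old exit}. Those of $X^u$ are the \emph{new entry} and the \emph{new exit}. A \textbf{crossing} of $X$ is a pair of vertex-disjoint paths in $X^o\cup X^u$, one from the old entry to the old exit and one from the new entry to the new exit. Both paths may use old and new edges.
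\end{definition}

Given a flow pair $H$ and a gadget $X$, we obtain the flow pair $H[X]$ by replacing each vertex $v\notin\{s,t\}$ with a copy $X_v$ of $X$. The old edge of $H$ into $v$ now ends at the old entry of $X_v$, and the old edge out of $v$ starts at its old exit. New edges are attached to the new entry and exit in the same way. We call the edges inherited from $H$ \textbf{links}. The gadget with one vertex has no crossing, and for it $H[X]=H$.

\section{Rerouting One Flow Takes Logarithmically Many Rounds}\label{sec:log}

Let $\varphi=(1+\sqrt5)/2$.

\begin{theorem}\label{thm:log}
For every $n\ge4$ there is a flow pair $P$ on $n$ vertices with
\[
r(P)\ \ge\ \tfrac14\log_\varphi n\ \ge\ 0.36\log n .
\]
\end{theorem}

Let $f_1=f_2=1,f_3=2,\dots$ be the Fibonacci numbers. Fix $k\ge4$ and put $N=f_k$ and $a=f_{k-1}$. These two numbers are coprime. The flow pair $H_k$ has the vertices $s$, $t$ and the nonzero residues modulo $N$, and its paths are
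\[
F^o=(s,\,1,\,2,\,\dots,\,N-1,\,t),\qquad F^u=(s,\,a,\,2a,\,\dots,\,(N-1)a,\,t).
\]
We regard $s$ and $t$ together as the residue $0$. Then every $v\in\Z_N$ has an old edge to $v+1$ and a new edge to $v+a$. We prove the following stronger statement, which we will need in Section~\ref{sec:hard}.

\begin{proposition}\label{prop:torus}
If the gadget $X$ has no crossing, then $r(H_k[X])\ge k/4$.
\end{proposition}

Fix such a gadget. Let $R$ be an $(s,t)$-path in $H_k[X]$ that uses $x$ old links and $y$ new links. Since $R$ starts and ends at the residue $0$, the number $x+ay$ is divisible by $N$. The \textbf{class} of $R$ is the nonzero vector
\[
[R]=\Bigl(\frac{x+ay}{N},\ y\Bigr)\in\Z^2 .
\]
The old path has class $(1,0)$ and the new path has class $(f_{k-1},f_k)$. If a second path $R'$ uses $x'$ old and $y'$ new links, then
\begin{equation}\label{eq:det}
\det([R],[R'])=\frac{xy'-yx'}{N}.
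\end{equation}

We first express this determinant by local terms. For $v\ne0$, a \textbf{passage} of $R$ at $v$ is a maximal subpath $\pi$ of $R$ inside $X_v$. We set $\inn(\pi)=0$ if $R$ enters $\pi$ by an old link and $\inn(\pi)=1$ if it enters by a new link. We define $\out(\pi)$ in the same way from the link by which $R$ leaves $\pi$. At $v=0$, the path $R$ has exactly one passage. It consists of the vertices $t$ and $s$, is entered by the last edge of $R$, and is left by the first edge of $R$.

\begin{lemma}\label{lem:local}
For all $(s,t)$-paths $R$ and $R'$,
\begin{equation}\label{eq:local}
2\det([R],[R'])=\sum_{(\pi,\pi')}\bigl(\inn(\pi')-\inn(\pi)+\out(\pi')-\out(\pi)\bigr),
\end{equation}
where the sum ranges over all pairs of a passage $\pi$ of $R$ and a passage $\pi'$ of $R'$ at the same residue.
\end{lemma}
\begin{proof}
Let $\alpha_0(v),\alpha_1(v)\in\{0,1\}$ indicate whether $R$ uses the old link and the new link that leave $v$. Define $\beta_0,\beta_1$ in the same way for $R'$. Each residue is entered as often as it is left, so
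\begin{equation}\label{eq:cons}
\alpha_0(v-1)-\alpha_0(v)=\alpha_1(v)-\alpha_1(v-a),
\end{equation}
and the same holds for $\beta$. For $d\in\Z_N$ put
\[
I(d)=\sum_{v\in\Z_N}\bigl(\alpha_0(v-1)\,\beta_1(v+d)-\alpha_1(v-a)\,\beta_0(v+d)\bigr).
\]
Then $I(d+1)-I(d)=A-B$, where
\begin{align*}
A&=\sum_v\alpha_0(v-1)\bigl(\beta_1(v+d+1)-\beta_1(v+d)\bigr)
  =\sum_v\beta_1(v+d+1)\bigl(\alpha_0(v-1)-\alpha_0(v)\bigr),\\
B&=\sum_v\alpha_1(v-a)\bigl(\beta_0(v+d+1)-\beta_0(v+d)\bigr)\\
 &=\sum_v\alpha_1(v-a)\bigl(\beta_1(v-a+d+1)-\beta_1(v+d+1)\bigr)
  =\sum_v\beta_1(v+d+1)\bigl(\alpha_1(v)-\alpha_1(v-a)\bigr).
\end{align*}
The second expression for $B$ uses~\eqref{eq:cons} for $\beta$. By~\eqref{eq:cons} for $\alpha$ we have $A=B$, so $I$ is constant. Since $\sum_d I(d)=xy'-yx'$, equation~\eqref{eq:det} gives $I(0)=\det([R],[R'])$.

Now $\alpha_0(v-1)$ and $\alpha_1(v-a)$ count the passages of $R$ at $v$ with $\inn=0$ and with $\inn=1$. Likewise, $\beta_0(v)$ and $\beta_1(v)$ count the passages of $R'$ at $v$ with $\out=0$ and with $\out=1$. Hence
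\begin{align*}
\det([R],[R'])&=\sum_{(\pi,\pi')}\Bigl((1-\inn(\pi))\out(\pi')-\inn(\pi)(1-\out(\pi'))\Bigr)\\
&=\sum_{(\pi,\pi')}\bigl(\out(\pi')-\inn(\pi)\bigr).
\end{align*}
Subtracting the same identity with $R$ and $R'$ exchanged yields~\eqref{eq:local}.
\end{proof}

Two $(s,t)$-paths \emph{differ in one block} if they coincide from $s$ to a vertex $z$, are internally disjoint from $z$ to a later vertex $z'$, and coincide from $z'$ to $t$.

\begin{lemma}[Block Lemma]\label{lem:block}
If $R$ and $R'$ differ in one block, then $|\det([R],[R'])|\le1$.
\end{lemma}
\begin{proof}
The only common vertex that the two paths can leave by different edges is $z$. The only common vertex that they can enter by different edges is $z'$. Consider a pair $(\pi,\pi')$ in~\eqref{eq:local}.

Suppose that $\pi$ and $\pi'$ are vertex-disjoint. Then they lie in a copy of $X$, and they are entered by different links and left by different links. As $X$ has no crossing, their values $(\inn,\out)$ are not $(0,0)$ and $(1,1)$. So they are $(0,1)$ and $(1,0)$ in some order, and the pair contributes $0$.

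Suppose that $\pi$ and $\pi'$ share a vertex. If $\out(\pi)\ne\out(\pi')$, follow both passages forwards from that vertex. They must leave some common vertex by different edges, so both contain $z$. Following them backwards shows that both contain $z'$ if $\inn(\pi)\ne\inn(\pi')$. For the pair at the residue $0$, these conclusions read $z=s$ and $z'=t$, and they hold as well.

A vertex lies in at most one passage of each path. So among the pairs that share a vertex, at most one has different values of $\out$, and at most one has different values of $\inn$. The right-hand side of~\eqref{eq:local} therefore has absolute value at most $2$.
\end{proof}

A round may exchange many blocks. The next lemma shows that one of them is enough to relate the two classes.

\begin{lemma}\label{lem:twosteps}
Let $R$ and $R'$ be $(s,t)$-paths such that $R\cup R'$ is acyclic and $[R]\ne[R']$. Then there is a nonzero $c\in\Z^2$ with $|\det([R],c)|\le1$ and $|\det([R'],c)|\le1$.
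\end{lemma}
\begin{proof}
Since $R\cup R'$ is acyclic, the common vertices $s=z_0,z_1,\dots,z_\ell=t$ appear in the same order on both paths. For $j\in[\ell]$, exchange the segments of $R$ and $R'$ from $z_{j-1}$ to $z_j$. This turns $R$ into a path $R_j$ and $R'$ into a path $R'_j$. The class is a linear function of the numbers of old and new links, so
\[
\delta_j:=[R_j]-[R]=[R']-[R'_j]\qquad\text{and}\qquad\sum_{j}\delta_j=[R']-[R]\ne0 .
\]
Choose $j$ with $\delta_j\neq0$ and put $c=\delta_j$. The paths $R,R_j$ differ in one block, and so do $R',R'_j$. We have $\det([R],c)=\det([R],[R_j])$ and $\det([R'],c)=-\det([R'],[R'_j])$, so Lemma~\ref{lem:block} completes the proof.
\end{proof}

It remains to show that many such steps are needed to get from $(1,0)$ to $(f_{k-1},f_k)$. For a nonzero $c=(c_1,c_2)\in\Z^2$ put
\[
\lambda(c)=c_1+c_2\varphi,\qquad \mu(c)=c_1-c_2/\varphi,\qquad \Phi(c)=\log_\varphi\bigl|\lambda(c)/\mu(c)\bigr| .
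\]
The product $\lambda(c)\mu(c)=c_1^2+c_1c_2-c_2^2$ is an integer, and it is nonzero because $\varphi$ is irrational.

\begin{lemma}\label{lem:potential}
If $c,c'\in\Z^2$ are nonzero and $|\det(c,c')|\le1$, then $|\Phi(c)-\Phi(c')|\le4$.
\end{lemma}
\begin{proof}
Let $A=|\lambda(c)\mu(c')|$ and $B=|\mu(c)\lambda(c')|$. Then $AB\ge1$ and $\Phi(c)-\Phi(c')=\log_\varphi(A/B)$. Expanding gives $\mu(c)\lambda(c')-\lambda(c)\mu(c')=\sqrt5\det(c,c')$, so $|A-B|\le\sqrt5$. Therefore
\[
\Bigl|\sqrt{A/B}-\sqrt{B/A}\Bigr|=\frac{|A-B|}{\sqrt{AB}}\le\sqrt5=\varphi^2-\varphi^{-2},
\]
which implies $\varphi^{-4}\le A/B\le\varphi^4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torus}]
Take a valid schedule with $r$ rounds, and let $T_i$ be the transient flow of $U_i$ for $0\le i\le r$. Both $T_{i-1}$ and $T_i$ lie in the part of $G_i$ that is reachable from $s$. By Lemma~\ref{lem:round}, their union is acyclic. Lemmas~\ref{lem:twosteps} and~\ref{lem:potential} give $|\Phi([T_i])-\Phi([T_{i-1}])|\le8$.

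We have $\Phi([T_0])=\Phi(1,0)=0$. Both $\xi=\varphi$ and $\xi=-1/\varphi$ satisfy $\xi^2=\xi+1$, and hence $\xi^k=f_{k-1}+f_k\xi$. So $\Phi([T_r])=\Phi(f_{k-1},f_k)=2k$. It follows that $8r\ge2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Choose $k\ge4$ with $f_k<n\le f_{k+1}$. The pair $H_k$ has $f_k+1$ vertices. Prepend the same $n-f_k-1$ additional vertices to both paths. A valid schedule for the resulting pair restricts to a valid schedule for $H_k$. By Proposition~\ref{prop:torus} for the one-vertex gadget, it has at least $k/4$ rounds. Finally, $n\le f_{k+1}\le\varphi^k$.
\end{proof}

The proof uses only that consecutive transient flows have an acyclic union. The bound therefore holds even if the controller may switch a vertex back and forth between its two rules.

\section{Inapproximability of the Number of Rounds}\label{sec:hard}

In this section we show that, in polynomial time, instances with very short schedules cannot be told apart from instances close to the worst case.

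\begin{theorem}\label{thm:relaxed}
It is NP-hard to distinguish flow pairs with $r(P)\le r^*(P)\le6$ from flow pairs with $r(P)\ge\frac13\log n$.
\end{theorem}

\begin{theorem}\label{thm:strong}
For every $\varepsilon>0$, it is NP-hard to distinguish flow pairs with $r^*(P)\le6$ from flow pairs with $r^*(P)\ge n^{1-\varepsilon}$.
\end{theorem}

Both reductions start from the following problem. We are given a digraph $D$ and distinct vertices $s_1,t_1,s_2,t_2$. A \emph{linkage} is a pair of vertex-disjoint paths, one from $s_1$ to $t_1$ and one from $s_2$ to $t_2$. Fortune, Hopcroft and Wyllie~\cite{FHW} proved that it is NP-complete to decide whether a linkage exists.

We may delete all loops, all edges into $s_1$ or $s_2$, and all edges out of $t_1$ or $t_2$. We may also assume that all in-degrees and out-degrees are at most $2$. To achieve this, collect the edges into each vertex by a binary in-tree and distribute the edges out of it by a binary out-tree.

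\subsection{The Gadget}

We construct a gadget $X=X(D)$ of size linear in the size of $D$; see Figure~\ref{fig:gadget}.

\begin{enumerate}
\item \textbf{Gates:} Replace every edge $e=(u,v)$ of $D$ by a path $u,e_1,e_2,e_3,v$. We call $e_1,e_2,e_3$ the \emph{gate} of $e$. Declare $(e_1,e_2)$ new and $(e_2,e_3)$ old. Declare the remaining edges old or new in such a way that no vertex has two outgoing edges, or two incoming edges, of the same kind. Call the resulting graph $D'$.

Every cycle of $D'$ runs through a gate and so contains edges of both kinds. Hence the old edges partition $V(D')$ into paths $O_1,\dots,O_p$, the \emph{old pieces}. The new edges partition $V(D')$ into \emph{new pieces} $W_1,\dots,W_q$. A piece may be a single vertex. Number the pieces so that $O_p$ starts at $s_1$ and $W_q$ starts at $s_2$. Note that some old piece ends at $t_2$ and some new piece ends at $t_1$.

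\item \textbf{Rails:} Add vertices $g_i,b_i$ for $i\in[q]$ and $h_i,a_i$ for $i\in[p]$, and the four paths
\begin{align*}
\text{old:}\quad& g_1\to g_2\to\dots\to g_q\to s_1, & t_2&\to b_q\to\dots\to b_2\to b_1,\\
\text{new:}\quad& h_1\to h_2\to\dots\to h_p\to s_2, & t_1&\to a_p\to\dots\to a_2\to a_1.
\end{align*}
From now on, the pieces include these rails. Thus $O_p$ starts at $g_1$ and one old piece ends at $b_1$, while $W_q$ starts at $h_1$ and one new piece ends at $a_1$.

\item \textbf{Rungs:} Join the pieces to form the paths
\begin{align*}
X^o&=O_p,\ h_p,\ a_p,\ O_{p-1},\ h_{p-1},\ a_{p-1},\ \dots,\ O_1,\ h_1,\ a_1,\\
X^u&=W_q,\ g_q,\ b_q,\ W_{q-1},\ g_{q-1},\ b_{q-1},\ \dots,\ W_1,\ g_1,\ b_1 .
\end{align*}
We call the old edges $(h_i,a_i)$ and the new edges $(g_i,b_i)$ \emph{rungs}.
\end{enumerate}

Each of $X^o$ and $X^u$ visits every vertex exactly once. The old entry and exit are $g_1$ and $a_1$, and the new entry and exit are $h_1$ and $b_1$. Every edge of $X$ with both ends in $D'$ is an edge of $D'$. The old edge of the last vertex of an old piece leads to some $h_i$, and the new edge of the last vertex of a new piece leads to some $g_i$. In every gate, $e_1$ is the last vertex of an old piece and $e_2$ is the last vertex of a new piece.

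\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,v/.style={circle,draw,inner sep=0pt,minimum size=6.5mm,font=\small},lab/.style={font=\small}]
\foreach \i in {1,2,3}{
  \node[v] (h\i) at (1.4*\i,1.2) {$h_{\i}$};
  \node[v] (a\i) at (1.4*\i,0) {$a_{\i}$};
  \node[lab] (o\i) at (1.4*\i,2.3) {$O_{\i}$};
  \draw[->,thick] (o\i)--(h\i);
  \draw[->,thick] (h\i)--(a\i);}
\node[v] (s2) at (5.6,1.2) {$s_2$};
\node[v] (t1) at (5.6,0) {$t_1$};
\foreach \x/\y in {h1/h2,h2/h3,h3/s2,t1/a3,a3/a2,a2/a1} \draw[->,thick,dashed] (\x)--(\y);
\node[lab] (x1) at (1.4,-1.1) {old link};
\node[lab] (x2) at (2.8,-1.1) {$O_1$};
\node[lab] (x3) at (4.2,-1.1) {$O_2$};
\foreach \i in {1,2,3} \draw[->,thick] (a\i)--(x\i);
\node[lab] (in) at (-0.2,1.2) {new link};
\draw[->,thick,dashed] (in)--(h1);
\foreach \i/\l in {0/u,1/e_1,2/e_2,3/e_3,4/v} \node[v] (e\i) at (7.6+1.3*\i,1.2) {$\l$};
\draw[->,gray,thick] (e0)--(e1);
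\draw[->,thick,dashed] (e1)--(e2);
\draw[->,thick] (e2)--(e3);
\draw[->,gray,thick] (e3)--(e4);
\node[lab] (dh) at (8.9,0) {$h_i$};
\node[lab] (dg) at (10.2,0) {$g_j$};
\draw[->,thick] (e1)--(dh);
\draw[->,thick,dashed] (e2)--(dg);
\end{tikzpicture}
\caption{\emph{Gadget Construction:} On the left are the rails $h$ and $a$ for $p=3$. The rails $g$ and $b$ look the same with old and new exchanged. On the right is a gate. Old edges are solid, new edges are dashed, and grey edges may be of either kind.}
\label{fig:gadget}
\end{figure}

The edges of the third step join the pieces in an arbitrary order. The two rails of each ladder run in opposite directions, and this makes those edges useless for a crossing.

\begin{lemma}\label{lem:no}
If $X$ has a crossing, then $D$ has a linkage.
\end{lemma}
\begin{proof}
Let $R_1$ from $g_1$ to $a_1$ and $R_2$ from $h_1$ to $b_1$ be disjoint paths. Suppose that $h_i$ lies on $R_2$ and $a_i$ lies on $R_1$, as is the case for $i=1$. Then neither path uses the rung $(h_i,a_i)$. The only other edge of $X$ out of $h_i$ is its rail edge, and the only other edge into $a_i$ is a rail edge. So $R_2$ and $R_1$ use these edges. By induction, $R_2$ starts with $h_1,\dots,h_p,s_2$ and $R_1$ ends with $t_1,a_p,\dots,a_1$.

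The same argument for the rungs $(g_i,b_i)$ shows that $R_1$ starts with $g_1,\dots,g_q,s_1$ and that $R_2$ ends with $t_2,b_q,\dots,b_1$. This accounts for every vertex outside $D'$. The remaining parts of $R_1$ and $R_2$ thus lie in $D'$ and form a linkage of $D$.
\end{proof}

\subsection{A Linkage Gives a Schedule with Six Rounds}

\begin{lemma}\label{lem:yes}
If $D$ has a linkage, then $r^*(H[X])\le6$ for every flow pair $H$.
\end{lemma}
\begin{proof}
We use the same schedule in every copy of $X$. Extend the linkage along the rails to disjoint \emph{routes} $R_1$ from $g_1$ to $a_1$ and $R_2$ from $h_1$ to $b_1$. Append the old link out of $a_1$ to $R_1$, and the new link out of $b_1$ to $R_2$. A vertex of the copy is \emph{routed} if it lies on one of the routes, and its outgoing edge on that route is its \emph{route edge}. All other vertices of the copy are \emph{idle}. They lie in $D'$, and each gate is entirely routed or entirely idle. We update $s$ in round $1$ and schedule the vertices of each copy as follows.
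\begin{center}
\begin{tabular}{cl}
Round & Vertices\\ \hline
1 & $a_2,\dots,a_p$\\
2 & $b_1$, and the routed vertices of $D'$ whose route edge is new\\
3 & $h_1,\dots,h_p$, and the vertex $e_2$ of every idle gate\\
4 & $g_1,\dots,g_q$, and all other idle vertices\\
5 & $a_1$, and the routed vertices of $D'$ whose route edge is old\\
6 & $b_2,\dots,b_q$
\end{tabular}
\end{center}

\noindent\emph{Claim.} No round graph $G_i$ has a cycle inside a copy of $X$. For $i\le3$, a walk in $G_i$ that enters a copy by the old link can leave it only by the old link. For $i\ge4$, a walk that enters by the new link can leave only by the new link.

\smallskip
A cycle of idle vertices would be a cycle of $D'$ and would run through an idle gate. In such a gate, $(e_1,e_2)$ is present only from round $4$ on, and $(e_2,e_3)$ is present only up to round $3$. So there is no such cycle, and it suffices to consider walks that start at routed vertices. Observe also that an edge of $D'$ that leaves a routed vertex, but is not its route edge, leads to the first vertex of an idle gate. We now check each round.
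\begin{itemize}
\item \emph{Round 1.} The only new edges out of vertices of the copy are the edges $(a_j,a_{j-1})$. They point forwards along $X^o$.

\item \emph{Round 2.} Each $h_j$ has only its rung, and each $a_j$ has only its route edge. So a walk that reaches some $h_j$ continues through $a_j,\dots,a_1$ and leaves by the old link. Every other routed vertex has only its route edge, unless it is updated in this round and also has its old edge. That old edge leads either directly to some $h_j$, or to the vertex $e_1$ of an idle gate, whose only edge leads to some $h_j$. Hence a walk follows its route until it leaves the copy or reaches some $h_j$. In particular, it cannot cycle, and a walk from $g_1\in R_1$ leaves by the old link.

\item \emph{Round 3.} Every routed vertex has only its route edge, except that each $h_j\in R_2$ also has its rung to $a_j\in R_1$. A walk can change from $R_2$ to $R_1$, but it cannot leave $R_1$.

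\item \emph{Round 4.} Every routed vertex has only its route edge, except that each $g_j\in R_1$ also has its rung to $b_j\in R_2$. A walk can change from $R_1$ to $R_2$, but it cannot leave $R_2$.

\item \emph{Round 5.} Each $g_j$ has only its rung, and each $b_j$ has only its route edge. So a walk that reaches some $g_j$ continues through $b_j,\dots,b_1$ and leaves by the new link. Every other routed vertex has only its route edge, unless it is updated in this round and also has its new edge. That new edge leads either directly to some $g_j$, or to an idle gate, where the walk has to continue through $e_1$ and $e_2$ to some $g_j$. Hence a walk follows its route until it leaves the copy or reaches some $g_j$. In particular, it cannot cycle, and a walk from $h_1\in R_2$ leaves by the new link.

\item \emph{Round 6.} The only old edges out of vertices of the copy are the edges $(b_j,b_{j-1})$. They point forwards along $X^u$.
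\end{itemize}
This proves the claim.

Suppose now that some $G_i$ has a cycle. By the claim, the cycle uses a link. If $i\le3$, then the link following an old link on the cycle is again old. If $i\ge4$, then the link following a new link is again new. In both cases all links of the cycle are of the same kind. They then form a closed walk in the old path or in the new path of $H$, which is impossible. By Lemma~\ref{lem:round}, the schedule is strongly valid.
\end{proof}

\subsection{Proofs of the Hardness Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:relaxed}]
Let $X=X(D)$, and let $k$ be minimal with $N=f_k\ge|X|^{13}$. The pair $P=H_k[X]$ can be constructed in polynomial time. It has $n=(N-1)|X|+2\le N^{14/13}$ vertices. If $D$ has a linkage, then $r^*(P)\le6$ by Lemma~\ref{lem:yes}. Otherwise $X$ has no crossing by Lemma~\ref{lem:no}, and Proposition~\ref{prop:torus} gives
\[
r(P)\ge k/4\ge0.36\log N\ge0.36\cdot\tfrac{13}{14}\log n\ge\tfrac13\log n.\qedhere
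\]
\end{proof}

For strong loop freedom we use the reversed path, which is the linear lower-bound instance of~\cite{LMS}. Let $Z_L$ be the flow pair with old path $(s,1,2,\dots,L,t)$ and new path $(s,L,\dots,2,1,t)$.

\begin{lemma}\label{lem:reverse}
If a gadget $X$ has no crossing, then $r^*(Z_L[X])\ge L$.
\end{lemma}
\begin{proof}
Take a strongly valid schedule with $r$ rounds. Each $G(U_j)$ is acyclic, so the walk from any vertex of a copy $X_i$ eventually leaves that copy. Let $\tau_i$ be the least $j$ such that, in $G(U_j)$, the walk from the old entry of $X_i$ first leaves $X_i$ by the new link. Then $1\le\tau_i\le r$. It suffices to show that $\tau_i<\tau_{i+1}$ for all $i<L$.

Suppose that $j:=\tau_{i+1}\le\tau_i$. In $G(U_{j-1})$, the walk from the old entry of $X_i$ leaves by the old link. The walk from the new entry of $X_i$ does the same. Otherwise the two walks would be disjoint inside $X_i$, since walks that meet continue together, and they would form a crossing. So $G(U_{j-1})$ contains a path from the new entry of $X_i$ to the old entry of $X_{i+1}$.

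By the choice of $j$, the graph $G(U_j)$ contains a path from the old entry of $X_{i+1}$ to the new entry of $X_i$. Both paths lie in $G_j$. Hence $G_j$ has a cycle, contrary to Lemma~\ref{lem:round}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $X=X(D)$, $L=(2|X|)^{\lceil1/\varepsilon\rceil}$ and $P=Z_L[X]$. Then $n=L|X|+2\le L^{1+\varepsilon}$, which is polynomial for fixed $\varepsilon$. If $D$ has a linkage, then $r^*(P)\le6$ by Lemma~\ref{lem:yes}. Otherwise, Lemmas~\ref{lem:no} and~\ref{lem:reverse} give $r^*(P)\ge L\ge n^{1-\varepsilon}$.
\end{proof}

In particular, for every fixed $r\ge6$ and under both notions of loop freedom, it is NP-complete to decide whether $r$ rounds suffice. Membership in NP follows from Lemma~\ref{lem:round}. Moreover, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm finds schedules whose length is bounded by any function of the optimum alone.

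\section{Linear Time Algorithm for Three Rounds}

We now show that the constant six cannot be lowered to three, unless $\mathrm P=\mathrm{NP}$. Recall that both paths of a flow pair have the same vertex set.

\begin{theorem}\label{thm:three}
One can decide in time $O(n)$ whether $r(P)\le3$ and whether $r^*(P)\le3$, and find a corresponding schedule if there is one.
\end{theorem}
\begin{proof}
We use the classification of vertices from~\cite{LMS}. Call $v$ \emph{early} if its new edge points forwards along $F^o$, and \emph{late} if its old edge points forwards along $F^u$. Consider a schedule with three rounds. The graph $G_1$ contains $F^o$, so all of it is reachable from $s$, and it is acyclic exactly if all vertices of round $1$ are early. In the same way, all of $G_3$ is reachable from $s$, and it is acyclic exactly if all vertices of round $3$ are late.

It remains to deal with $G_2$. There, a vertex of round $1$ has its new edge, a vertex of round $2$ has both edges, and a vertex of round $3$ has its old edge. Start with $S=\{t\}$. As long as possible, add a vertex $v\notin S$ to $S$ by one of the following rules, and let $\sigma(v)$ be the number of the rule used.
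\begin{enumerate}
\item The vertex $v$ is early and its new edge leads into $S$.
\item Both edges of $v$ lead into $S$.
\item The vertex $v$ is late and its old edge leads into $S$.
\end{enumerate}
Assign round $2$ to all vertices that are never added. Every vertex has at most two predecessors, so this takes linear time.

For the resulting schedule, $G_1$ and $G_3$ are acyclic. In $G_2$, every edge out of a vertex of $S$ leads to a vertex that was added earlier. By Lemma~\ref{lem:round}, the schedule is valid if $s\in S$ and strongly valid if $S=V$.

Conversely, take any valid schedule $\sigma'$ with three rounds and its round graph $G'_2$. We claim that $S$ contains every vertex $v$ from which no cycle of $G'_2$ is reachable. We use induction on the length of a longest path from $v$ in $G'_2$. The claim holds for $t$. For $v\ne t$, all successors of $v$ in $G'_2$ lie in $S$ by induction, so rule $\sigma'(v)$ applies to $v$. Thus $s\in S$, and $S=V$ if $\sigma'$ is strongly valid.
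\end{proof}

In~\cite{LMS,FLMS}, deciding whether $r^*(P)\le3$ is stated to be NP-complete. By Theorem~\ref{thm:three}, this can be true only if $\mathrm P=\mathrm{NP}$. Theorem~\ref{thm:strong} gives an independent proof that minimizing the number of strongly loop-free rounds is NP-hard.

\section{Related Work}

Reitblatt et al.~\cite{Reitblatt} obtain consistent updates by tagging packets with a version number. Mahajan and Wattenhofer~\cite{MW} proposed to order the updates so that weaker properties, such as loop freedom, hold without tags. The survey of Foerster, Schmid and Vissicchio~\cite{Survey} covers the resulting literature.

The closest work to ours is that of Ludwig et al.~\cite{LMS} and its journal version~\cite{FLMS}, which introduce relaxed loop freedom and \textsc{Peacock}. The logarithmic lower bound in~\cite{FLMS} and the approximation lower bound of R\"acke, Schmid and Vintan~\cite{RSV} concern that particular algorithm. Theorem~\ref{thm:log} applies to all schedules, and Theorem~\ref{thm:relaxed} to all polynomial-time algorithms. For strong loop freedom, Foerster and Wattenhofer~\cite{FW} prove NP-hardness for sublinear numbers of rounds when there are two destinations. Foerster~\cite{Foerster} shows that it is NP-hard to distinguish two rounds from three for routing trees with one destination. Paths are special trees, so Theorem~\ref{thm:strong} raises the resulting hardness factor from $3/2$ to $n^{1-\varepsilon}$. Maximizing the number of updates in a single round is a different objective, and it is also NP-hard~\cite{ALMS}.

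In capacitated networks, Amiri et al.~\cite{ADSW} show that feasibility is NP-hard for two flows and fixed-parameter tractable in the number of flows on DAGs. Lemma~\ref{lem:twosteps} applies their block decomposition to a single round. Shortest schedules for two flows with acyclic flow pairs are computed in~\cite{ADPSW}. Henzinger et al.~\cite{HPPS} study how extra capacity shortens schedules. Our bounds show how many rounds, and how much hardness, remain when capacity is unlimited.

Section~\ref{sec:log} is inspired by the theory of curve graphs of surfaces, of which the Farey graph is the case of the torus. Distances in these graphs are at most logarithmic in the intersection number~\cite{Hempel}, which parallels the upper bound of \textsc{Peacock}. They grow linearly under iteration of a pseudo-Anosov map~\cite{MM}, which suggests the Fibonacci instance. Lemma~\ref{lem:local} is a combinatorial form of the classical formula for the algebraic intersection number on a torus. Ito et al.~\cite{Ito} use intersection numbers to decide whether disjoint paths in planar graphs can be reconfigured. The idea in Lemma~\ref{lem:no} of forcing two paths by an induction that runs forwards along one and backwards along the other goes back to~\cite{FHW}.

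\section{Conclusion}

Rerouting a flow takes $\Theta(\log n)$ rounds in the worst case. Unless $\mathrm P=\mathrm{NP}$, a polynomial-time algorithm cannot guarantee asymptotically fewer rounds, even on instances where six suffice. Under strong loop freedom, the same instances of optimum at most six can force it to use $n^{1-\varepsilon}$ rounds, provided the gadgets are arranged along a reversed path.

We have not determined the leading constant of the logarithmic bound. The complexity of deciding whether four or five rounds suffice is also left open. Finally, our hard instances rely on the NP-hardness of the directed two disjoint paths problem. It would be interesting to know whether short schedules can be approximated well on classes where that problem is easy, such as planar networks.

\end{document}
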